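# The Coulomb limit of an interpolating gauge in Yang–Mills theory, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbation theory in the Coulomb gauge contains ill-defined energy integrals. It is usually given a meaning as the limit $\theta\to0$ of a gauge which is covariant at $\theta=1$. The renormalization at fixed $\theta$ is known, but the existence of the limit has rested on formal arguments and low-order examples. We prove that, for pure Yang–Mills theory in the Hamiltonian formalism, every minimal counter-term and every renormalized Green function converges, at every loop order, with an error $O(\theta|\ln\theta|^N)$. The limit commutes with the removal of dimensional regularization, and is the same whether one starts from the Feynman or the Landau gauge. In the limit, the nine renormalization constants reduce to four.

PACS numbers: 11.15.Bt; 03.70.+k

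Keywords: QCD, Coulomb gauge, renormalization

## 1 Introduction

In the Coulomb gauge only physical gluons propagate, so unitarity is explicit. The price is that some Feynman integrals fail to converge in the loop energies, even at fixed spatial momenta. The Hamiltonian formalism removes the worst of these energy divergences [3]. Logarithmic ones remain at two loops. Doust [4] showed that they cancel in sums of graphs (see also [5]), leaving the ordering terms of Christ and Lee [6]. Their interplay with ultraviolet (UV) divergences is a further difficulty [7].

A natural remedy is to define the Coulomb gauge as the limit $\theta\to0$ of an interpolating, or 'flow', gauge, which has no energy divergences for $\theta>0$. Baulieu and Zwanziger [8] established renormalizability at fixed $\theta$. Andraši and Taylor found the all-order form of the renormalized Hamiltonian action, which contains nine constants. They computed these to one loop, starting from the Feynman gauge [1] and from the Landau gauge [2].

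This definition is useful only if the limit exists. It was argued in [8] that it does, because loops which grow like $1/\theta$ cancel in pairs. Niégawa, Inui and Kohyama [9], who describe that argument as formal, showed that the cancellation survives the insertion of counter-terms. To our knowledge, no general estimate has been given for the regions where large energies occur together with large or small spatial momenta. These could leave powers of $\ln\theta$. Andraši and Taylor [10] examined six three-loop examples with UV divergent sub-graphs. They found cancellation in each, and left the general case as a conjecture.

In this paper we prove that the limit exists, to all orders of pure Yang–Mills theory. There are three results:

(i) All nine constants and all renormalized Green functions converge, with error $O(\theta|\ln\theta|^N)$.

(ii) The limit does not depend on the covariant gauge from which one starts, or on whether it is taken before or after the regularization is removed.

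(iii) In the limit, $gA_0$ is unrenormalized and the electric field mixes only with $F_{0i}$. The second property explains a one-loop coincidence noticed in [2].

The proof rewrites the flow gauge as a gauge transform of the Feynman gauge. This device goes back to Faddeev and Popov. It underlies the non-abelian Landau–Khalatnikov–Fradkin transformations [11], and Cheng and Tsai [5] used a correspondence between gauges to study energy divergences. We then use the description of asymptotic regions by Newton polytopes [12] and the associated sector decomposition [13]. The new step is a power-counting theorem which shows that the transformed graphs converge one at a time.

Section 2 defines the gauge and states the theorems. Section 3 gives the transformed Feynman rules, and section 4 proves convergence of the bare graphs. Section 5 includes the counter-terms, order by order. Section 6 derives the relations which hold in the limit.

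## 2 The interpolating gauge

We work in Euclidean space, with one time dimension and $3-\epsilon$ space dimensions. The gauge group is compact and simple. We write $(X\wedge Y)^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+gA_\mu\wedge$. A bar multiplies the time component of a vector by $\theta$, where $0<\theta\le1$:

$$\bar k^2=\mathbf k^2+\theta^2k_0^2,\qquad \bar\partial_\mu\bar A_\mu=\partial_iA_i+\theta^2\partial_0A_0 .\tag{1}$$

The Lagrangian is

$$\begin{aligned}\mathcal L={}&\tfrac14F_{ij}.F_{ij}-\tfrac12E_i.E_i+E_i.F_{0i}+b.\bar\partial_\mu\bar A_\mu-\tfrac12\xi\theta^2\,b.b+\bar\partial_\mu c^*.\bar D_\mu c\\&+u_\mu.sA_\mu+v_i.sE_i+K.sc ,\end{aligned}\tag{2}$$

with BRST variations $sA_\mu=D_\mu c$, $sE_i=gE_i\wedge c$ and $sc=-\frac12g\,c\wedge c$. The fields $E_i$ and $b$ are integrated along imaginary contours. The gauge of [1] is $\xi=1$ and that of [2] is $\xi=0$. We allow any fixed $\xi\geq0$.

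For $\theta>0$ ordinary power counting applies, and we take the following result from [1, 2, 8]. There are minimal-subtraction constants $Z_0,Z_5,\dots,Z_8$ (unity plus poles in $\epsilon$) and $Y_9,\dots,Y_{12}$ (pure poles) which make the Green functions finite. The first line of (2) is to be evaluated with the bare quantities

$$\begin{gathered}A_{Bi}=Z_5^{1/2}A_i,\quad A_{B0}=Z_6^{1/2}A_0,\quad c_B=Z_7^{-1/2}c,\quad g_B=Z_0^{1/2}g,\\E_{Bi}=Z_8^{1/2}\,[E_i+M_i+Y_{12}\,v_i\wedge c],\\ M_i=Y_9\partial_iA_0+Y_{10}\partial_0A_i+Y_{11}A_0\wedge A_i,\\b_B=Z_5^{-1/2}b,\quad c^*_B=Z_5^{-1/2}c^*,\quad\theta_B^2=(Z_5/Z_6)^{1/2}\theta^2,\quad\xi_B=(Z_5Z_6)^{1/2}\xi .\end{gathered}\tag{3}$$

With $s$ now denoting the bare variation, the second line becomes

$$u_\mu.sA_\mu+v_i.\big(Z_8^{-1/2}sE_{Bi}-sM_i\big)+\big(K+\tfrac12Y_{12}\,v_i\wedge v_i\big).sc .\tag{4}$$

This is the action of [1], with the redefinitions of the sources multiplied out. No other counter-term is possible. A local solution of the BRST equation of dimension four is exact, up to multiples of $F_{0i}^2$ and $F_{ij}^2$ [14], and these two occur only in the Lorentz-invariant combination [8]. The value of $\xi$ plays no part in this.

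By a Green function we mean a connected function, or a proper vertex, of $A_\mu,E_i,b,c,c^*$, with any number of insertions of $u_\mu,v_i,K$. The external momenta are *non-exceptional*: no non-empty proper subset of the spatial momenta sums to zero. The external energies are arbitrary.

**Theorem 1.** *At any loop order, let $R(\theta)$ be the coefficient of a pole in one of the nine constants, or a renormalized Green function at $\epsilon=0$. Then, for some $N$,*

$$R(\theta)=R(0)+O(\theta|\ln\theta|^N)\qquad(\theta\to0).\tag{5}$$

*The limit $R(0)$ is independent of $\xi$. It is also obtained by letting $\theta\to0$ first, at fixed small $\epsilon\ne0$.*

The power of $\theta$ cannot be improved, since the one-loop constants of [1] contain terms linear in $\theta$.

**Theorem 2.** *At $\theta=0$, to all orders,*

$$Z_7=Z_0,\quad Z_6=Z_0^{-1},\quad Y_9=-(Z_6/Z_5)^{1/2}Y_{10},\quad Y_{11}=gY_{10},\quad Y_{12}=0 .\tag{6}$$

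*In particular $g_BA_{B0}=gA_0$, and $M_i$ is a multiple of the bare $F_{0i}$.*

## 3 Transformation to the Feynman gauge

In this section and the next all quantities are bare, and we omit the suffix $B$. A finite gauge transformation is

$$A^\omega_\mu=e^{-g\omega\wedge}A_\mu+\frac{1-e^{-g\omega\wedge}}{g\,\omega\wedge}\,\partial_\mu\omega,\qquad E_i^\omega=e^{-g\omega\wedge}E_i .\tag{7}$$

Let $j$ and $\eta$ be the sources of $b$ and $c^*$. Let $f$ be a Gaussian noise with $\langle f^a(x)f^b(y)\rangle=\xi\theta^2\delta^{ab}\delta(x-y)$. Define $\omega$ and $c$ as the power series which solve

$$\bar\partial_\mu\bar A^\omega_\mu=f+j,\qquad\bar\partial_\mu\bar D_\mu(A^\omega)\,c=\eta .\tag{8}$$

Then, for any product $O$ of local operators,

$$\langle O(A,E,c)\rangle_{\theta,\xi;\,j,\eta}=\langle O(A^\omega,E^\omega,c)\rangle_{\mathrm{Feynman},\,f}.\tag{9}$$

To see this, integrate over $A$, $E$ and $\omega$ with two gauge-fixing terms and two sets of ghosts. Use the Feynman gauge for $A$ and the gauge (2) for $A^\omega$, and write the $b^2$ term as an average over $f$. The integrals over $b$ and $c^*$ impose (8), and the determinants from $\omega$ and $c$ cancel. This gives the right side of (9).

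Alternatively, take $A^\omega,E^\omega$ as the integration variables. Then $\omega$ occurs only in the Feynman gauge-fixing and ghost terms, and its integral cancels the Feynman ghost determinant. This gives the left side. The changes of variables are local, so the identity holds for dimensionally regularized graphs [15].

We solve (8) by iterating

$$\bar\partial^2\omega=f+j-\bar\partial_\mu\big(\bar A_\mu^\omega-\bar\partial_\mu\omega\big),\qquad\bar\partial^2c=\eta-\bar\partial_\mu\big(g\bar A^\omega_\mu\wedge c\big).\tag{10}$$

The graphs for the right side of (9) then have the following elements. We assign a dimension to each end of a line.

* **Feynman lines and ordinary vertices.** These come from (2) at $\theta=\xi=1$, with $b$ eliminated. Each propagator is a polynomial divided by $k^2$. An $E$ end has dimension 2, and the other ends have dimension 1.
* **Directed lines and branch vertices.** A branch vertex is a monomial of one of the brackets in (10). It contains incoming fields $\omega$ or $c$, together with either one Feynman end $\bar A_\mu$ or one derivative $\bar\partial_\mu$. It has one outgoing directed line, $\bar k_\mu/\bar k^2$. The outgoing end has dimension 3 and the incoming end has dimension 0.
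* **Noise lines.** These are $\xi\theta^2/\bar k^4$, with two incoming ends of dimension 0.
* **Leaves.** These are the external fields $\bar\partial^{-2}j$ and $\bar\partial^{-2}\eta$. They take the place of an incoming line and have dimension 0.
* **Roots.** These are the monomials of the inserted operators, evaluated on $A^\omega,E^\omega,c$. The operators we need are in the table.

| Operator | Dimension $\Delta$ of its source |
|---|---|
| $c,\ \ c\wedge c$ | 4 |
| $A_\mu,\ \ D_\mu c$ | 3 |
| $E_i,\ \ F_{0i},\ \ E_i\wedge c,\ \ F_{0i}\wedge c$ | 2 |

Directed lines and noise lines propagate with speed $1/\theta$, and we call them *fast*. Branch vertices and roots are *special* vertices. A vertex is *external* if it is a root or carries a leaf. The proof uses four properties of these rules.

**(P1)** Fast lines end only on special vertices. Directed lines form no loop, and following them from any special vertex leads to a root.

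**(P2)** At each vertex, the dimensions of the ends, the number of derivatives and (at a root) $\Delta$ add up to 4. The degree of a propagator in the momentum is the sum of the dimensions of its ends, minus 4.

**(P3)** The energy of a fast line occurs only as $\theta k_0$, except in the terms of the roots $A_0$ and $D_0c$ which contain $\partial_0\omega$ or $\partial_0c$. We call such a derivative *unscaled*. These terms have $\Delta=3$, just one derivative and no Feynman end.

**(P4)** Call factors of energy, and the ends $A_0$ and $E_i$, *odd*. Each Feynman line and each ordinary vertex contains an even number of odd items. So does each branch vertex, taken with the numerator of its outgoing line. A root with $\Delta=2$, or with an unscaled derivative, contains an odd number.

The operator $\theta\partial_\theta$ produces numerical factors, and factors $\theta^2k_0^2/\bar k^2$ on fast lines or leaves. These preserve the four properties, so we allow any number of them.

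## 4 The Coulomb limit to all orders

We call $\Phi(\theta,\epsilon)$ *regular* if there is a function $\Phi(0,\epsilon)$, and constants $p,\kappa,N,\epsilon_0$, with the following properties. For each $\theta\in[0,1]$, $\epsilon^p\Phi$ is holomorphic in $|\epsilon|<\epsilon_0$. In this disc,

$$\big|\epsilon^p[\Phi(\theta,\epsilon)-\Phi(0,\epsilon)]\big|\le\mathrm{const}\;\theta^{1-\kappa|\epsilon|}(1+|\ln\theta|)^N .\tag{11}$$

Sums and products of regular functions are regular. Cauchy's formula on the circle $|\epsilon|=\epsilon_0/(2+2|\ln\theta|)$ shows that every Laurent coefficient of a regular function obeys an estimate of the form (5). Its pole part is therefore regular too.

**Proposition.** *Every graph of section 3 is regular. Its limit is zero if it contains a noise line. Otherwise the limit depends only on its integrand at $\theta=0$.*

### 4.1 Regions

Graphs without loops, and the propagators in the leaves, are plainly regular. Scaleless graphs and tadpoles vanish. In any other graph $G$ we expand the numerator into monomials, so that each derivative acts on a definite line or leaf.

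Let $m_e\ge1$ be the power of the denominator of line $e$. Up to a constant, each term is $I=\int\prod_e(d\alpha_e/\alpha_e)\,\mathcal J$, where

$$\mathcal J(\alpha,\theta)=\prod_e\alpha_e^{m_e}\int\prod_ld^{4-\epsilon}q_l\;(\text{numerator})\,\exp\Big[-\sum_e(\alpha_e\mathbf k_e^2+\beta_ek_{e0}^2)\Big].\tag{12}$$

Here $\beta_e=\theta^2\alpha_e$ on fast lines and $\beta_e=\alpha_e$ on Feynman lines.

A *region* $\nu$ is a scaling $\alpha_e=\hat\alpha_e\theta^{2\nu_e}$. Then $\beta_e=\hat\alpha_e\theta^{2\nu'_e}$, with $\nu_e'=\nu_e+1$ on fast lines and $\nu'_e=\nu_e$ on the others. The first Symanzik polynomial $\mathcal U$, and the second one $\mathcal F$ for the spatial momenta, behave as

$$\mathcal U(\alpha)\sim\theta^{2\varphi(\nu)},\qquad\mathcal U(\beta)\sim\theta^{2\varphi(\nu')},\qquad\mathcal F(\alpha)/\mathcal U(\alpha)\sim\theta^{2\chi(\nu)} .\tag{13}$$

The exponent $\varphi(\nu)$ is the minimum of $\sum_{e\notin T}\nu_e$ over spanning trees $T$. A tree which attains it is called *maximal*. Because the momenta are non-exceptional, $\chi(\nu)$ is the largest number such that the lines with $\nu_e\ge\chi$ connect all the external vertices. We use a common shift of the $\nu_e$ to set $\chi=0$.

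A region is *rigid* if the common shift is the only direction along which $\varphi(\nu)$, $\varphi(\nu')$ and $\chi(\nu)$ are all affine, for small displacements of both signs. Rigid regions correspond to the facets of [12]. The three functions are affine between the hyperplanes $\nu_e-\nu_{e'}\in\{0,\pm1\}$. Hence the $\nu_e$ of a rigid region are integers, since otherwise we could shift one class modulo 1.

**Lemma 1.** *Suppose that in each rigid region, for all $\hat\alpha$, we have $\mathcal J=O(\theta^{\sigma+\epsilon\varphi(\nu)})$, with $\sigma\ge1$ if $\nu\neq0$ and $\sigma\ge0$ if $\nu=0$. Then $I$ is regular, and $I(0,\epsilon)$ depends only on $\mathcal J(\alpha,0)$, linearly.*

The proof is in Appendix B. It remains to bound $\sigma$.

### 4.2 The structure of rigid regions

For each integer *level* $n$, let $\gamma_n$ consist of all the vertices and the lines with $\nu_e\ge n$. Define $\gamma_n'$ in the same way from $\nu'$. The connected parts of $\gamma_n$ are called *components*, and those of $\gamma'_n$ are called *clusters*. We write $L$ for the number of loops.

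For $n\le0$, one component contains all the external vertices. This component and its cluster are called *main*. For $n\geq1$ there is no such component. An *exit* of a component $C$ is either a root in $C$, or a directed line which starts in $C$ but is not a line of $C$.

**Lemma 2.** *In a rigid region:*

*(a) a component which contains a line, and is not main, has at least two exits;*

*(b) if $L(\gamma'_n)=L(\gamma_n)$ for every $n$, then $\nu=0$.*

*Proof.* (a) Suppose that $C$, at level $n$, has at most one exit. Shift $\nu_e$ slightly on the lines of $C$. This is not a common shift, and it leaves $\chi$ unchanged. Every maximal tree for $\nu$ meets $C$ in a spanning tree of $C$, so $\varphi(\nu)$ changes with slope $L(C)$ in both directions. It is enough to show the same for a maximal tree $T'$ for $\nu'$, since this contradicts rigidity.

By (P1), the special vertices of $C$ are connected by directed lines of $C$. Suppose that $T'\cap C$ falls into several pieces.

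If the special vertices lie in different pieces, choose a directed line $e$ of $C$ which joins two pieces. Then $\nu'_e\ge n+1$. The path in $T'$ between its ends leaves a piece by a line $e'$ outside $C$, and $\nu'_{e'}\le n$.

Otherwise choose any line $e$ of $C$ which joins two pieces, so that $\nu_e'\ge n$. One of these two pieces has only ordinary vertices. The path leaves it by a Feynman line $e'$ outside $C$, and $\nu'_{e'}\le n-1$.

In both cases, exchanging $e'$ for $e$ contradicts the maximality of $T'$.

(b) The hypothesis gives $\varphi(\nu')=\varphi(\nu)$, by (14) below. Every maximal tree for $\nu'$ must then contain all the fast lines and be maximal for $\nu$. So all three functions are affine under $\nu\to(1+\delta)\nu$ for small $\delta$. Rigidity makes $\nu$ constant, and $\chi=0$ makes it zero. ∎

### 4.3 Power counting

**Lemma 3.** *In a rigid region $\sigma\ge0$. If $\nu\ne0$, or if the graph has a noise line, then $\sigma\ge1$.*

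The proof occupies this subsection and the next.

Take as spatial loop momenta those of the lines outside a maximal tree for $\nu$. Take as loop energies those of the lines outside a maximal tree for $\nu'$. Route the external momenta and energies through the respective trees, and put
$$\mathbf q_l=\theta^{-\nu_l}\hat{\mathbf q}_l,\qquad q_{l0}=\theta^{-\nu'_l}\hat q_{l0}.$$

By maximality, a line $e$ carries $\mathbf q_l$ only if $\nu_l\le\nu_e$. Since $\chi=0$, it carries external momentum only if $\nu_e\ge0$. The same holds for the energies, with $\nu'$ in place of $\nu$. Thus $\theta^{\nu_e}\mathbf k_e$ and $\theta^{\nu_e'}k_{e0}$ are polynomials in $\theta$, and the quadratic form in (12) stays positive definite at $\theta=0$. So $\mathcal J$ is a power $\theta^{\sigma+\epsilon\varphi(\nu)}$ times a Gaussian integral which is analytic at $\theta=0$.

In finding $\sigma$, each momentum factor on line $e$ counts as $\theta^{-\nu_e}$, where $\theta k_0$ is a single factor on a fast line. An unscaled derivative on $e$ generally costs one further power of $1/\theta$, and we then call it *active*. The exception is when $\nu_e\ge0$ and $e$ lies on no loop of $\gamma'_{\nu_e+1}$. In that case $k_{e0}$ is already $O(\theta^{-\nu_e})$.

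We collect the powers level by level, using

$$\varphi(\nu)=\sum_{n\ge1}L(\gamma_n)+\sum_{n\le0}\,[L(\gamma_n)-L(G)]\tag{14}$$

and the analogous formulas for $\varphi(\nu')$ and for each $\nu_e$.

A *leg* of a component or cluster is a leaf, or an end of a line not belonging to it, at one of its vertices. By (P2), the superficial degree of divergence of a component is

$$\deg C=4-\sum_{\rm roots}\Delta-\sum_{\rm legs}\dim-\#\{\text{derivatives acting on legs}\}.\tag{15}$$

It is zero for a single vertex.

The lines of $\gamma_n'$ outside $\gamma_n$ are the fast lines with $\nu_e=n-1$. We call them *new* at level $n$. To account for its explicit factor $\theta^2$, we regard the midpoint of a new noise line as a component of degree $-2$. The two halves of the line are its two exits, and count as new lines.

For a cluster $X$, let $\ell(X)$ be the number of loops added by its new lines. Let $r(X)$ be the number of active derivatives on these lines, and define

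$$W(X)=\sum_{C\subset X}\deg C+\ell(X)+r(X),\qquad W_n=\sum_{X\text{ at level }n}W(X).\tag{16}$$

The count of powers is then

$$\sigma=z-\sum_{n\ge1}W_n-\sum_{n\le0}(W_n-\deg G).\tag{17}$$

Here $z\geq0$ counts the factors $\theta$ from ends $\bar A_0$ at branch vertices and from derivatives $\bar\partial_0$ acting on leaves.

Let $x(C)$ be the number of exits of $C$. Let $\tau(X)$ be the number of exits of components of $X$ which are not new lines. By (P1), $\tau\ge1$ if $X$ contains a special vertex. Each new line is an exit of exactly one component, so

$$\ell(X)=1-\tau(X)+\sum_{C\subset X}\,[x(C)-1].\tag{18}$$

A component which is not main is called *large* if it contains a line or is the midpoint of a noise line. By Lemma 2(a) and (15), a large component satisfies

$$x(C)\ge2,\qquad\deg C\le4-3x(C)+\#\{\text{roots in $C$ with }\Delta=2\}.\tag{19}$$

The second inequality is strict if $C$ has a Feynman leg, or a derivative acting on a leg. The remaining non-main components are single vertices. They have $x=1$, apart from ordinary vertices, each of which is a cluster by itself. There are three cases.

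*A non-main cluster with no large component.* Equation (18) gives $\ell=0$. The cluster is a tree, so $r=0$ and $W=0$.

*A non-main cluster with a large component.* Let $o(X)$ be $r(X)$ plus the number of roots with $\Delta=2$ in large components. By (P3), each root contributes at most 1, so $o\le\tau$. Equations (18) and (19) give

$$W(X)\le\sum_{\rm large}[3-2x(C)]+1-\tau+o\le0 .\tag{20}$$

Equality requires a single large component, with $x=2$, and $o=\tau$. It therefore requires a root, so $n\ge1$. Also $\ell=2-\tau$.

If $\tau=2$, the new lines lie on no loop and $r=0$. Both exits are then roots in the large component, so there is no new noise line. If equality holds with $\tau=1$, we call the cluster *critical*.

*The main cluster.* Let the main component $C_*$ have $x_*$ exits other than roots. Each active derivative acts on a leg of $C_*$, so (15) gives
$$\deg C_*+r-\deg G\le-3x_*.$$
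This is strict if a barred derivative acts on a leg of $C_*$ other than a leaf. Also $\ell\le x_*+\sum_{\rm large}(x-1)$, and the large components have no roots. Hence

$$W(X)-\deg G\le-2x_*+\sum_{\rm large}[3-2x(C)]\le0 .\tag{21}$$

The middle expression is negative if $\ell>0$ or if there is a new noise line.

Equations (17), (20) and (21) prove that $\sigma\ge0$.

Now suppose that $\nu\ne0$ or that there is a noise line. By Lemma 2(b), some cluster has $\ell>0$ or contains a new noise line. Since $\sigma$ is an integer, we have $\sigma\ge1$ unless this cluster is critical, $z=0$, and equality holds at every level.

### 4.4 Critical clusters

We show that the leading coefficient vanishes in this last case. Let $X$ be the critical cluster, at level $n\ge1$. It has one root, which is odd in the sense of (P4). Every directed line which starts in $X$ belongs to $X$.

First, $X$ has no odd leg, and no time derivative acts on a leg of $X$. We check this at each kind of vertex.

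* In the large component, it follows from equality in (19).
* If the root is outside the large component, it carries the active derivative, which acts on a line of $X$. By (P3) it has no other derivative and no Feynman end.
* At any other branch vertex, an end $\bar A_0$ or a derivative $\bar\partial_0$ on a leaf would give $z>0$. Suppose that $\bar\partial_0$ acts on a line $e$ outside $X$, so that $\nu_e\le n-2$. The outgoing line of the vertex is new. At level $n-1$, the vertex therefore lies in a large or main component, with a barred derivative on a leg. The inequality at that level would be strict.

Now add up (P4) over the vertices and lines of $X$. Each internal odd end is counted twice. It follows that the numerator contains an odd number of energy factors on the lines of $X$. Each has been scaled as $k_{e0}\sim\theta^{-\nu'_e}$.

Consider the loop energies $\hat q_{l0}$ with $l$ in $X$. They flow through no line outside $X$. On a line of $X$ we have $\nu_e'\ge n\ge1$, so at $\theta=0$ the quantity $\theta^{\nu'_e}k_{e0}$ is a linear combination of these loop energies alone. If we reverse all of them, the exponential in (12) is unchanged and the numerator changes sign.

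The Gaussian integral thus vanishes at $\theta=0$, and $\sigma$ may be increased by 1. This completes the proof of Lemma 3. Together with Lemma 1, it proves the Proposition. ∎

## 5 Renormalization order by order

We now restore the suffix $B$ and prove Theorem 1. The mixing term in (3) can be written

$$M_i=y\,F_{B0i}+y_1\,\partial_iA_{B0}+y_2\,\partial_0A_{Bi},\tag{22}$$

where

$$y=\frac{Y_{11}}{g_B(Z_5Z_6)^{1/2}},\qquad y_1=Z_6^{-1/2}Y_9+y,\qquad y_2=Z_5^{-1/2}Y_{10}-y .\tag{23}$$

Its variation is

$$sM_i=y\,g_BF_{B0i}\wedge c_B+y_1\,\partial_i(D_0c)_B+y_2\,\partial_0(D_ic)_B .\tag{24}$$

So every source in the renormalized theory couples to $b_B$, to $c_B^*$, or to operators in the table of section 3 and their total derivatives. The $Y_{12}$ terms contain products of two sources. They merely combine two external momenta, and the result is still non-exceptional.

Assume that the constants through $n-1$ loops are regular, with limits independent of $\xi$. Use them to compute a connected function to $n$ loops. The result is a finite sum of products of three kinds of factor:

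* the lower-order constants;
* polynomials in the external momenta;
* bare functions, acted on by powers of $\theta\partial_\theta$ and $\xi\partial_\xi$.

The derivatives arise from expanding $\theta_B$ and $\xi_B$ about $\theta$ and $\xi$. By (9) and the Proposition, every factor is regular. The limit is independent of $\xi$, because $\xi$ enters the bare graphs only through noise lines.

A proper vertex is a finite sum of products of connected functions and lowest-order inverse propagators. Since we have kept the field $b$, these inverse propagators are polynomials in $\theta$ and the momenta. So the proper vertices are regular, and so are their $n$-loop pole parts.

These pole parts are cancelled by the $n$-loop terms of the nine constants. The counter-term has the form of equation (24) of [1]. The coefficients of

$$\begin{gathered}(\partial_iA_j)^2,\quad E_i^2,\quad u_i.\partial_ic,\quad u_0.\partial_0c,\quad K.(c\wedge c),\\E_i.\partial_0A_i,\quad E_i.\partial_iA_0,\quad E_i.(A_0\wedge A_i),\quad E_i.(v_i\wedge c)\end{gathered}\tag{25}$$

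determine in turn the new terms in $Z_5,Z_8,Z_7,Z_6,Z_0,Y_{10},Y_9,Y_{11},Y_{12}$. The relations are linear and triangular, and do not contain $\theta$. Hence the $n$-loop constants are regular, with limits independent of $\xi$. This closes the induction.

The renormalized Green functions are then regular, and have no pole at $\epsilon=0$ for $\theta>0$. Their Laurent coefficients converge to those of the limit at fixed $\epsilon$, so that limit has no pole either. The coefficient of $\epsilon^0$ obeys (5), and the two orders of limits agree. ∎

## 6 The counter-terms in the Coulomb limit

We prove Theorem 2 in two steps.

**The relations $Z_7=Z_0$ and $Y_{12}=0$.** By Theorem 1 we may take $\xi=0$. These relations then hold for every $\theta$, by the familiar Landau-gauge argument [16], which was applied to $Z_7$ in this gauge in [2, 17].

Suppose that they hold at lower orders. The source vertices with an undifferentiated $c$ are $u.(A\wedge c)$, $v.(E\wedge c)$ and $K.(c\wedge c)$, since such terms cancel between $g_BM_i\wedge c_B$ and $sM_i$ in (4). If that $c$ is external, the vertex has at most one internal line, and cannot occur in a proper loop graph.

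At the ghost vertex, integration by parts moves the derivative on to $c$ or on to $\bar A_\mu$. The propagators of $\bar\partial_\mu\bar A_\mu$ with $A$ and $E$ vanish at $\xi=0$. So every external $c$ brings a factor of its own momentum. The vertices $Kcc$ and $Evc$ therefore have no overall divergence, which gives the two relations at the next order.

**The remaining relations.** Consider a bare function with one $c^*$, one insertion linear in $c$, and any number of gluon fields. In each graph, a chain of directed lines runs from the leaf $\eta$ to the root containing $c$. Send an extra energy $\rho$ along this chain.

In the lines, the branch vertices and the leaf, $\rho$ occurs only as $\theta\rho$. By the Proposition, the limit depends on $\rho$ only through explicit time derivatives of $c$ in the inserted operator. The dependence is linear, and $\partial/\partial\rho$ replaces $\partial_0c$ by $ic$.

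For the operator coupled to $u_0$, this gives at $\theta=0$

$$\frac{\partial}{\partial\rho}\langle sA_0\;c^*\rangle=i(Z_6Z_7)^{-1/2}\langle c\;c^*\rangle .\tag{26}$$

Both Green functions are finite, so $Z_6Z_7$ is finite. In minimal subtraction it must equal 1.

For the operator $O_i$ coupled to $v_i$ in (4), equation (24) gives

$$\frac{\partial}{\partial\rho}\langle O_i\,c^*B\rangle=-i\,y_1Z_7^{-1/2}\langle\partial_ic\;c^*B\rangle-i\,y_2Z_5^{1/2}\langle sA_i\;c^*B\rangle ,\tag{27}$$

where $B$ is 1 or $A_j$. All three Green functions are finite.

Suppose that $y_1$ or $y_2$ is non-zero, and take the lowest order at which this happens. They are pure poles, and in (27) they multiply tree graphs. The choice $B=1$ forces $y_1+y_2=0$. For $B=A_j$ the two tree functions differ by the term $gA_i\wedge c$, which forces $y_2=0$. Thus $y_1=y_2=0$ to all orders. With (23) and $Z_0Z_6=1$, this gives (6). ∎

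The one-loop coefficients $a_k$ of [1] provide a check. At $\theta=0$, in units of $g^2C_G/(8\pi^2\epsilon)$, they satisfy

$$a_0=a_7=-a_6=-\tfrac{11}{6},\qquad a_9=-a_{10}=-a_{11}/g=\tfrac16,\qquad a_{12}=0,\tag{28}$$

as (6) requires.

The invariance of $gA_0$ is due to Zwanziger [18], and was derived from a Ward identity in [8], where it relies on the existence of the limit. Related identities for the Lagrangian formalism appear in [9]. The second set of relations in (28) was left unexplained in [2]. We see that it holds because the ghost line is instantaneous.

## 7 Summary

We have proved that the renormalized flow gauge has a Coulomb limit at every loop order. The corrections vanish like $\theta$ times powers of $\ln\theta$. The Feynman–Coulomb and Landau–Coulomb gauges have the same limit, and it may be taken before or after $\epsilon\to0$. The limiting theory needs only the four constants $Z_0$, $Z_5$, $Z_8$ and $Y_{10}$.

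The results concern perturbative pure Yang–Mills theory, at non-exceptional Euclidean momenta, after all the loop integrations have been done. We have not identified the sets of ordinary graphs whose energy divergences cancel at fixed spatial momenta, as was done for the examples in [10]. The transformation of section 3 makes this unnecessary.

## 8 Appendix A: An example

We illustrate section 4 with one-loop energy integrals. Put $P=|\mathbf k|$, $Q=|\mathbf k+\mathbf p|$ and $k'=k+p$. With the ordinary rules of the flow gauge, a ghost loop contains

$$\int\frac{dk_0}{2\pi}\frac1{\bar k^2\,\bar k'^2}=\frac1\theta\;\frac{P+Q}{2PQ\,[(P+Q)^2+\theta^2p_0^2]} .\tag{29}$$

This has no limit. With the rules of section 3, a loop made of fast lines must contain a noise line, whose factor $\theta^2$ makes (29) vanish in the limit. Any other loop contains a Feynman line, as in

$$\int\frac{dk_0}{2\pi}\frac{\{1,\;k_0\}}{k^2\,\bar k'^2}=\frac{\{Q+\theta P,\;-\theta p_0P\}}{2PQ\,[(Q+\theta P)^2+\theta^2p_0^2]} .\tag{30}$$

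The range $k_0\sim1/\theta$ is the region with $\nu_e=1$ on the Feynman line and $\nu_e=0$ on the fast line. For the numerator 1, it gives a correction of order $\theta$. For the numerator $k_0$, power counting allows a term of order 1, but its integrand is odd. This is the mechanism of section 4.4. At $Q=P$, and to first order in $p_0$, the second integral is $-\theta p_0/[2(1+\theta)^2P^3]$, the function met in Appendix A of [1].

The published one-loop results also give a consistency check on the noise lines. A UV divergent loop with a noise line in the gluon propagator consists of fast lines only. Rescaling its energy turns it into $\theta$ times the covariant loop. Between the Landau and Feynman gauges, $a_5$ and $a_6$ change from $\frac{13}{12}$ to $\frac56$. So between $\xi=0$ and $\xi=1$ they should both change by $-\theta/4$. The values in [1] and [2] give

$$\begin{gathered}\Big(\tfrac12+\theta-\tfrac43\tfrac{\theta^2}{1+\theta}\Big)-\Big(\tfrac12-\tfrac\theta{12}+\tfrac43\tfrac\theta{1+\theta}\Big)=-\tfrac\theta4,\\ \Big(\tfrac{11}6-\theta\Big)-\Big(\tfrac{11}6-\tfrac34\theta\Big)=-\tfrac\theta4 .\end{gathered}\tag{31}$$

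## 9 Appendix B: Proof of Lemma 1

The Gaussian integral (12) equals

$$\mathcal U(\alpha)^{-(3-\epsilon)/2}\,\mathcal U(\beta)^{-1/2}\,e^{-\Psi},\qquad\Psi=\mathcal F(\alpha)/\mathcal U(\alpha)+\Psi_0,\tag{32}$$

times a polynomial in $\alpha$ and $\theta$, divided by powers of $\mathcal U(\alpha)$ and $\mathcal U(\beta)$. Here $\Psi_0$ is the minimum of $\sum\beta_ek_{e0}^2$ over the loop energies. We have $\beta_e\le\alpha_e$, and no spatial momentum transfer vanishes. Therefore $0\le\Psi_0\le\mathrm{const}\,\mathcal F/\mathcal U$.

Split the factor multiplying $e^{-\Psi}$ into parts homogeneous in $\alpha$. Each part obeys the hypothesis of the lemma, because that holds for all $\hat\alpha$. Integrating over the common scale of the $\alpha_e$ replaces $e^{-\Psi}$ by $\Gamma(h)\Psi^{-h}$, where $h-L(G)\epsilon/2$ is an integer or half an integer.

**Sectors.** Following [13], we treat $\theta$ as one more variable. Write $\alpha_e=t^{2\nu_e}$ and $\theta=t^w$, with $w\ge0$ and with $\nu$ defined up to a common shift. The orders in $t$ of $\mathcal U(\alpha)$, $\mathcal U(\beta)$ and $\mathcal F(\alpha)$ are linear on a finite set of cones.

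If these cones contain a whole line, the graph is scaleless and vanishes. Otherwise we divide them into simplicial cones, without introducing new edges. An edge is of one of two kinds. Either $w=1$, and it is a rigid region. Or $w=0$, and it scales the parameters of one sub-graph $\gamma$ against the rest. We normalize each edge by $\chi=0$.

In a cone with edges $(\nu^{(i)},w_i)$, put

$$\alpha_e=\prod_it_i^{2\nu_e^{(i)}},\qquad\theta=\prod_it_i^{w_i},\qquad0<t_i\le1 .\tag{33}$$

Each of the three polynomials becomes a monomial times a polynomial with positive coefficients and non-zero constant term. The function $\Psi$ becomes smooth and positive on the closed cube. Apart from $\Gamma(h)$, the integrand is $\prod t_i^{\sigma_i+\epsilon\varphi_i}$, with $\varphi_i=\varphi(\nu^{(i)})$, times a function which is smooth on the closed cube and entire in $\epsilon$.

**The edges with $w_i=0$.** These carry the usual UV and infrared poles. As usual, the integral is defined by inserting powers of the $\alpha_e$ to obtain convergence, and continuing these powers to zero. In each such $t_i$ the continuation is effected by Taylor subtraction. It is well defined if $\varphi_i\ne0$.

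If $\varphi_i=0$ there are two possibilities. The sub-graph $\gamma$ may have no loops and fail to connect the external vertices, and then $\sigma_i>0$. Or the lines outside $\gamma$ carry no momentum, and the graph is a tadpole, which we have excluded.

After these integrations, $I$ is a finite sum of terms

$$\int\prod_{i=1}^r\frac{dt_i}{t_i}\,t_i^{\sigma_i+\epsilon\varphi_i}\;\delta\Big(\ln\theta-\sum_{i=1}^r\ln t_i\Big)\,\phi(t,\epsilon),\tag{34}$$

in which only rigid regions remain. For some $p$, the function $\epsilon^p\phi$ is smooth on the closed cube and holomorphic in a fixed disc about $\epsilon=0$.

**The estimate.** Let $\kappa$ be the largest $|\varphi_i|$. If every $\sigma_i\ge1$, then $\epsilon^p$ times (34) is bounded by a constant times $\theta^{1-\kappa|\epsilon|}|\ln\theta|^{r-1}$. This is (11), with limit zero.

Otherwise one edge, say the first, is the region $\nu=0$, with $\sigma_1=\varphi_1=0$. Put $\zeta=t_2\cdots t_r$. Then (34) becomes

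$$\int_{\zeta\ge\theta}\;\prod_{i=2}^r\frac{dt_i}{t_i}\,t_i^{\sigma_i+\epsilon\varphi_i}\;\phi(\theta/\zeta,t_2,\dots,t_r,\epsilon),\tag{35}$$

and the product of powers is at most $\zeta^{1-\kappa|\epsilon|}$ in modulus.

Replacing the first argument of $\epsilon^p\phi$ by zero changes it by $O(\theta/\zeta)$. The resulting error in the integral is $O(\theta^{1-\kappa|\epsilon|}(1+|\ln\theta|)^{r-1})$. Extending the integral to $\zeta<\theta$ gives an error of the same order.

What remains is independent of $\theta$. It is built linearly from the integrand at $t_1=0$, that is, from $\mathcal J(\alpha,0)$. This proves (11) and the lemma. ∎
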